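\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\avg}[1]{\langle#1\rangle}
\def\R{\mathbb R}

\begin{document}

\title[Extrapolation from weighted weak-type $(1,\,1)$]{An elementary proof of restricted weak-type extrapolation from $A_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baena-Miret and Carro proved that an estimate
$$
T:L^1(u)\longrightarrow L^{1,\infty}(u),\qquad \forall u\in A_1,
$$
with constant $\varphi(\norm{u}_{A_1})$, implies that for $1<p<\infty$
$$
T:L^{p,1}(v)\longrightarrow L^{p,\infty}(v),\qquad \forall v\in \widehat A_p,
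$$
with constant $C_1\varphi(C_2r^p)r^{p-1}(1+\log r)^{2/p'}$, where $r=\norm{v}_{\widehat A_p}$. We give a short, self-contained proof based on the Vitali covering lemma and a geometric series. It removes the factor $r^{p-1}(1+\log r)^{2/p'}$, and it applies to the whole class $A_p^{\mathcal R}$, which is the largest possible.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that an operator is of weak-type $(1,\,1)$ with respect to every $A_1$ weight. Which weighted estimates does it inherit at the level $p>1$? The question is relevant to sums and averages of operators. These can be estimated in $L^{p,\infty}$, which is normable, and if the class of weights at the level $p$ is large enough, one can then return to $p=1$. This strategy is due to Baena-Miret and Carro \cite{bc}, and our purpose is to give a simple proof of the extrapolation theorem on which it rests.

Let us fix the notation. A weight is a locally integrable function on $\R^n$ which is positive a.e. Cubes are open, with sides parallel to the axes, and $3Q$ is the concentric triple of $Q$. We write $v(E)=\int_Ev$, $\avg{f}_Q=\frac1{|Q|}\int_Qf$ and $Mf(x)=\sup_{Q\ni x}\avg{|f|}_Q$. A weight $u$ is in $A_1$ if $Mu\le Cu$ a.e., and $\norm{u}_{A_1}$ is the best such $C$. For $1\le p<\infty$, the conjugate exponent is $p'$, and
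$$
\norm{f}_{L^{p,\infty}(v)}=\sup_{y>0}\,y\,v(\{|f|>y\})^{\frac1p},\qquad
\norm{f}_{L^{p,1}(v)}=p\int_0^\infty v(\{|f|>y\})^{\frac1p}\,dy.
$$

\begin{definition}
Let $1<p<\infty$. A weight $v$ belongs to $\widehat A_p$ if $v=(Mh)^{1-p}u$ for some $h\in L^1_{\rm loc}(\R^n)$ and $u\in A_1$, and $\norm{v}_{\widehat A_p}$ is the infimum of $\norm{u}_{A_1}^{1/p}$ over these factorizations. It belongs to $A_p^{\mathcal R}$ if
$$
\frac{|E|}{|Q|}\le C\left(\frac{v(E)}{v(Q)}\right)^{\frac1p}
$$
for all cubes $Q$ and measurable $E\subseteq Q$, and $\norm{v}_{A_p^{\mathcal R}}$ is the best such $C$.
\end{definition}

The second class comes from \cite{chk,kt}, where it is shown that
\begin{equation}\label{eq:KT}
M:L^{p,1}(v)\longrightarrow L^{p,\infty}(v)\quad\iff\quad v\in A_p^{\mathcal R}.
\end{equation}
The first one was introduced by Carro, Grafakos and Soria \cite{cgs}, who proved that $\widehat A_p\subseteq A_p^{\mathcal R}$ and that restricted weak-type estimates for $\widehat A_p$ extrapolate down to $p=1$. The main theorem of \cite{bc} goes in the opposite direction.

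\begin{theorem}[{\cite[Theorem 1.6]{bc}}]\label{thm:BC}
Let $\varphi:[1,\infty)\to[0,\infty)$ be nondecreasing, and suppose that the measurable functions $f$ and $g$ satisfy
\begin{equation}\label{eq:hyp}
\norm{g}_{L^{1,\infty}(u)}\le\varphi(\norm{u}_{A_1})\norm{f}_{L^1(u)},\qquad\forall u\in A_1.
\end{equation}
If $1<p<\infty$, $v\in\widehat A_p$ and $r=\norm{v}_{\widehat A_p}$, then
$$
\norm{g}_{L^{p,\infty}(v)}\le C_1\varphi(C_2r^p)\,r^{p-1}(1+\log r)^{\frac2{p'}}\norm{f}_{L^{p,1}(v)},
$$
where $C_1$ and $C_2$ do not depend on $f$, $g$, $\varphi$ or $v$.
\end{theorem}

The proof in \cite{bc} depends on a Sawyer-type inequality with two auxiliary parameters \cite[Lemmas 2.4 and 2.5]{bc}. It uses three lemmas of Carro and Soria \cite{cs}, the Fefferman--Stein and Kolmogorov inequalities and the sharp reverse H\"older property of $A_1$, and it ends with an optimization of the parameters. Roure-Perdices \cite[Theorem 4.1]{r} generalized that inequality and used it to extrapolate in a class lying between $\widehat A_p$ and $A_p^{\mathcal R}$. These are the only proofs we know. Both need a factorization of $v$, and none is known for a general $A_p^{\mathcal R}$ weight (see \cite{r}). We shall prove the following statement without any of these tools.

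\begin{theorem}\label{thm:main}
Let $f$, $g$ and $\varphi$ be as in Theorem~\ref{thm:BC} and let $1<p<\infty$. Suppose that either $v\in\widehat A_p$ and $r=\norm{v}_{\widehat A_p}$, or $v\in A_p^{\mathcal R}$ and $r=\norm{v}_{A_p^{\mathcal R}}$. Then
$$
\norm{g}_{L^{p,\infty}(v)}\le 6\,\varphi(c_n^p\,r^p)\,\norm{f}_{L^{p,1}(v)},
$$
where $c_n\ge1$ depends only on the dimension.
\end{theorem}

Since $r\ge1$, this contains Theorem~\ref{thm:BC}, with $C_1=6$ and $C_2=c_n^p$. Some dependence of the constants on $p$ is unavoidable in either theorem (see Remark~\ref{rem:sharp}). Ours stay bounded as $p\to1$, which is what the application to averages requires.

As in \cite{bc}, we apply \eqref{eq:hyp} to an $A_1$ majorant of $v\chi_F$, where $F$ is a level set of $g$. The difference lies in the choice of the majorant. The classical choice comes from the iteration algorithm of Rubio de Francia \cite{rf} (see also \cite{d}) for the operator $\phi\mapsto M(\phi v)/v$, but this operator is bounded on $L^{p'}(v)$ only if $v\in A_p$. We iterate instead a maximal operator for the measure $v\,dx$, which is bounded on $L^{p'}(v)$ for every $v$. This gives a weight $\sigma\ge v\chi_F$ which is so regular that two terms of the classical series,
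$$
w=\sigma+\frac{M\sigma}{L},
$$
already form an $A_1$ weight. Here $L$ is a multiple of $r^p$. Both the $A_1$ constant and the size of $w$ follow from a single estimate for the part of a cube where $v$ is small.

Throughout, $A\lesssim B$ means that $A\le CB$ with $C$ depending only on $n$. Section~\ref{sec:prelim} collects some standard facts and the estimate just mentioned. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:examples}, which is not needed for the proof, deals with sharpness and with average operators.

\section{Preliminary facts and a technical lemma}\label{sec:prelim}

\subsection{The maximal operator}
We need three classical facts.

\medskip\noindent
i) (Vitali) Let $\Omega$ be the union of a family $\mathcal F$ of cubes and let $a,b\ge0$ be measurable. Then
\begin{equation}\label{eq:vitali}
\int_{3Q}a\le\int_Qb,\quad\forall Q\in\mathcal F\qquad\Longrightarrow\qquad\int_\Omega a\le\int_{\R^n}b,
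\end{equation}
because each compact subset of $\Omega$ is covered by the triples of finitely many disjoint cubes of $\mathcal F$. In particular, $M$ is of weak-type $(1,\,1)$ with constant $3^n$, and so it is bounded on $L^2(\R^n)$.

\medskip\noindent
ii) If $x,y\in Q$, then
\begin{equation}\label{eq:local}
M\phi(y)\le\max\big\{M(\phi\chi_{3Q})(y),\,3^nM\phi(x)\big\},
\end{equation}
because every cube $R\ni y$ satisfies $R\subseteq3Q$ or $Q\subseteq3R$.

\medskip\noindent
iii) For every $\phi\ge0$,
\begin{equation}\label{eq:CR}
M\big((M\phi)^2\big)\lesssim M(\phi^2).
\end{equation}
This is the argument of Coifman and Rochberg \cite{cr}: if $x\in Q$, then \eqref{eq:local}, the $L^2$ bound for $M$ and the Cauchy--Schwarz inequality give
$$
\avg{(M\phi)^2}_Q\lesssim\avg{\phi^2}_{3Q}+M\phi(x)^2\le2M(\phi^2)(x).
$$

\subsection{The set where the weight is small}
The next lemma is all that we shall use about $v$. It is the $A_p$ condition with the $L^1$ norm of $v^{1-p'}$ replaced by its weak $L^1$ norm (compare \cite{s}). For $\widehat A_p$, it is a form of the inclusion $\widehat A_p\subseteq A_p^{\mathcal R}$ of \cite{cgs}.

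\begin{lemma}\label{lem:small}
Let $p$, $v$ and $r$ be as in Theorem~\ref{thm:main} and set $K=9^{n(p-1)}r^p$. Then, for every cube $Q$ and every $\varepsilon>0$,
\begin{equation}\label{eq:small}
\big|\{x\in Q: v(x)\le\varepsilon\avg{v}_Q\}\big|\le(K\varepsilon)^{p'-1}|Q|.
\end{equation}
\end{lemma}

\begin{proof}
Call $S$ the set on the left, and recall that $p'-1=\frac1{p-1}$. In the case of $A_p^{\mathcal R}$, it is enough to note that $(|S|/|Q|)^p\le r^pv(S)/v(Q)\le r^p\varepsilon|S|/|Q|$.

Now let $v=(Mh)^{1-p}u$ and $m=\inf_QMh\in(0,\infty)$. Since $\int_{3Q}|h|\le3^nm|Q|$, \eqref{eq:local} and the weak-type $(1,\,1)$ of $M$ give
$$
|\{x\in Q:Mh(x)\ge sm\}|\le9^n|Q|/s
$$
for $s>3^n$, and this is trivial for $0<s\le 3^n$. For a.e.\ $x\in Q$,
$$
\avg{v}_Q\le m^{1-p}\avg{u}_Q\le m^{1-p}\norm{u}_{A_1}u(x)=\norm{u}_{A_1}\Big(\frac{Mh(x)}m\Big)^{p-1}v(x).
$$
Hence $Mh\ge(\varepsilon\norm{u}_{A_1})^{1-p'}m$ a.e.\ on $S$, and so $|S|\le9^n(\varepsilon\norm{u}_{A_1})^{p'-1}|Q|$. Taking the infimum over the factorizations of $v$ gives \eqref{eq:small}.
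\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be as in Lemma~\ref{lem:small} and set $L=4p\,3^n(2\cdot3^n)^{p-1}K$. Given a set $F$ with $0<v(F)<\infty$, we shall construct a weight $w\ge v\chi_F$ such that
\begin{equation}\label{eq:goal}
w(E)\le6\,v(F)^{\frac1{p'}}v(E)^{\frac1p}\quad\text{for all measurable }E,\qquad\text{and}\qquad\norm{w}_{A_1}\lesssim L.
\end{equation}

This suffices. Indeed, the second estimate gives $\norm{w}_{A_1}\le c_n^pr^p$ for a suitable $c_n$. So if $F\subseteq\{|g|>y\}$, then \eqref{eq:hyp} yields
\begin{align*}
y\,v(F)\le y\,w(\{|g|>y\})&\le\varphi(c_n^pr^p)\int_0^\infty w(\{|f|>s\})\,ds\\
&\le6\,\varphi(c_n^pr^p)\,v(F)^{\frac1{p'}}\norm{f}_{L^{p,1}(v)}.
\end{align*}
It remains only to divide by $v(F)^{1/p'}$ and take the supremum over $F$ and $y$.

\medskip\noindent
\emph{Step 1: the construction.} Consider the maximal operator
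$$
N\phi(x)=\sup_{Q\ni x}\frac1{v(3Q)}\int_Q|\phi|\,v,
$$
with the enlarged denominator of Nazarov, Treil and Volberg \cite{ntv}. It is a contraction on $L^\infty$ and, by \eqref{eq:vitali}, it maps $L^1(v)$ into $L^{1,\infty}(v)$ with constant $1$. By Marcinkiewicz interpolation, its norm on $L^{p'}(v)$ is at most $2p^{1/p'}\le2p$. Hence the Rubio de Francia series $G=\sum_{k\ge0}(4p)^{-k}N^k\chi_F$ is positive everywhere and satisfies
$$
G\ge\chi_F,\qquad\norm{G}_{L^{p'}(v)}\le2\,v(F)^{\frac1{p'}},\qquad NG\le4p\,G.
$$
We define
$$
\sigma=Gv,\qquad W=\frac{M\sigma}L,\qquad w=\sigma+W\ge v\chi_F.
$$

For a cube $Q$, let $\gamma_Q=\frac{\sigma(Q)}{4p\,v(3Q)}\in(0,\infty)$. Since $NG\le4p\,G$, we have $G\ge\gamma_Q$ on $Q$. Moreover $\avg{\sigma}_Q=4p\,3^n\gamma_Q\avg{v}_{3Q}$, so \eqref{eq:small} for the cube $3Q$ and $\varepsilon=4p\,3^n\gamma_Q/(\lambda L)$ reads
\begin{equation}\label{eq:key}
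\Big|\Big\{x\in3Q:\lambda v(x)\le\frac{\avg{\sigma}_Q}L\Big\}\Big|\le\Big(\frac{\gamma_Q}\lambda\Big)^{p'-1}\frac{|Q|}2,\qquad\forall\lambda>0.
\end{equation}
Taking $\lambda=\gamma_Q$ and using that $\sigma\ge\gamma_Qv$ on $Q$, we get in particular
\begin{equation}\label{eq:half}
\Big|\Big\{x\in Q:\sigma(x)>\frac{\avg{\sigma}_Q}L\Big\}\Big|\ge\frac{|Q|}2.
\end{equation}

\medskip\noindent
\emph{Step 2: the size of $w$.} Let $\lambda,t>0$. The set $\{W>t\}$ is the union of the cubes $Q$ with $\avg{\sigma}_Q/L>t$. For each of them, \eqref{eq:key} and then \eqref{eq:half} give
$$
|3Q\cap\{\lambda v\le t\}|\le\Big(\frac{\gamma_Q}\lambda\Big)^{p'-1}\frac{|Q|}2\le\lambda^{1-p'}\int_{Q\cap\{\sigma>t\}}G^{p'-1}\,dx.
$$
Therefore, by \eqref{eq:vitali},
$$
|\{\lambda v\le t<W\}|\le\lambda^{1-p'}\int_{\{\sigma>t\}}G^{p'-1}\,dx,
$$
and integrating over $t\in(0,\infty)$ we obtain
$$
\int_{\R^n}(W-\lambda v)_+\,dx\le\lambda^{1-p'}\int_{\R^n}G^{p'}v\,dx\le\lambda^{1-p'}2^{p'}v(F).
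$$
If $0<v(E)<\infty$, the choice $\lambda=2(v(F)/v(E))^{1/p'}$ now gives
$$
W(E)\le\lambda v(E)+\lambda^{1-p'}2^{p'}v(F)=4\,v(F)^{\frac1{p'}}v(E)^{\frac1p},
$$
while $\sigma(E)\le2\,v(F)^{1/p'}v(E)^{1/p}$ by H\"older's inequality. The cases $v(E)=0$ and $v(E)=\infty$ are trivial, so the first estimate in \eqref{eq:goal} holds. In particular, $w$ is locally integrable.

\medskip\noindent
\emph{Step 3: the $A_1$ constant of $w$.} By \eqref{eq:half}, $\avg{\sigma}_Q/L\le4\avg{\sqrt\sigma}_Q^2$ for every cube $Q$. Thus $W\le4(M\sqrt\sigma)^2$, and \eqref{eq:CR} gives $MW\lesssim M\sigma$. Consequently,
$$
Mw\le M\sigma+MW\lesssim M\sigma=LW\le Lw,
$$
which is the second estimate in \eqref{eq:goal}.
\end{proof}

\begin{remark}
Steps 2 and 3 have known relatives, although we have not used them. Step 2 is a quantitative version of the dual Sawyer-type inequality for $M(v\chi_F)/v$, proved for $\widehat A_p$ in \cite{cs} and for $A_p^{\mathcal R}$ by P\'erez and Roure-Perdices \cite{pr}. Inequality \eqref{eq:half} is an $A_\infty$ condition for $\sigma$ in the form of Coifman and Fefferman \cite{cf}, and Step 3 quantifies the fact that the maximal function of an $A_\infty$ weight, when finite, belongs to $A_1$ (see, for instance, \cite{co}).
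\end{remark}

\section{Examples and an application to average operators}\label{sec:examples}

\subsection{Examples}
The pairs $(f,Mf)$ satisfy \eqref{eq:hyp} with $\varphi(t)=3^nt$, by \eqref{eq:vitali}. In view of \eqref{eq:KT}, Theorem~\ref{thm:main} therefore cannot be extended to any weight outside $A_p^{\mathcal R}$. The next example concerns the constant.

\begin{remark}\label{rem:sharp}
Let $n=1$, $k>0$ and $m\in\mathbb N$, and take $f=\chi_{(0,1)}$ and $g=m^k\chi_{(0,2^{-m})}$. If $A=\norm{u}_{A_1}$, each half of an interval $I$ has $u$-measure at least $u(I)/(2A)$. Hence
$$
\norm{g}_{L^{1,\infty}(u)}\le m^ke^{-\frac m{2A}}\norm{f}_{L^1(u)}\le(2kA)^k\norm{f}_{L^1(u)},
$$
so \eqref{eq:hyp} holds with $\varphi(t)=(2kt)^k$ for every $m$.

For $v(x)=|x|^{\frac1m-1}$ we have $\norm{v}_{\widehat A_p}^p\le\norm{v}_{A_1}\le2m$ and $v((0,2^{-m}))=\frac12v((0,1))$, so that
$$
\norm{g}_{L^{p,\infty}(v)}\ge\frac{m^k}{2p}\norm{f}_{L^{p,1}(v)}.
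$$
Thus the growth in $r$ given by Theorem~\ref{thm:main} is optimal when $\varphi$ is a power.

If instead $v=1$, $k=2$ and $p=m\ge2$, then $r=1$ and $\norm{g}_{L^{p,\infty}}=\frac p2\norm{f}_{L^{p,1}}$. Hence the constants $C_1$ and $C_2$ of Theorem~\ref{thm:BC} cannot both be independent of $p$.
\end{remark}

\subsection{Average operators}
Finally, we check that our constants give the bound for averages in \cite[Corollary 4.3]{bc}. The deduction is the one in \cite{bc}, with the downward extrapolation argument of \cite{cgs} written out.

\begin{corollary}[\cite{bc}]
Let $P$ be a probability measure, let $\varphi$ be positive and nondecreasing, and let $E\subseteq\R^n$ be measurable. Suppose that $T_\theta\chi_E(x)$ is jointly measurable in $(\theta,x)$ and that every pair $(\chi_E,T_\theta\chi_E)$ satisfies \eqref{eq:hyp}. Then $g=\int|T_\theta\chi_E|\,dP(\theta)$ satisfies
$$
\norm{g}_{L^{1,\infty}(u)}\lesssim\varphi(c_n^2\norm{u}_{A_1})(1+\log\norm{u}_{A_1})\,u(E),\qquad\forall u\in A_1.
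$$
\end{corollary}

\begin{proof}
We may assume that $0<u(E)<\infty$. Put $A=\norm{u}_{A_1}$, define $p\in(1,2]$ by $p'=2+\log A$, and let $v=(M\chi_E)^{1-p}u$. Then $\norm{v}_{\widehat A_p}^p\le A$ and $v(E)=u(E)$. Minkowski's integral inequality holds in $L^{p,\infty}(v)$ with constant $p'$, so Theorem~\ref{thm:main} gives
$$
\norm{g}_{L^{p,\infty}(v)}\le B\,u(E)^{\frac1p},\qquad B=12\,p'\varphi(c_n^2A).
$$
For all $y,s>0$,
$$
u(\{g>y\})\le u(\{M\chi_E>s\})+s^{p-1}v(\{g>y\})\le\Big(\frac{3^nA}s+\frac{s^{p-1}B^p}{y^p}\Big)u(E).
$$
Choosing $s=yA^{1/p}/B$, we get $y\,u(\{g>y\})\le(3^n+1)A^{1/p'}B\,u(E)$. Since $A^{1/p'}\le e$, the proof is complete.
\end{proof}

\end{document}
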